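\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The van der Pauw method for multiply connected samples]{The number of contacts in the van der Pauw method for multiply connected samples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The sheet resistance of a simply connected film of unknown shape can be found from four point contacts at unknown positions on its edge. The same problem is studied for films with $g\geq1$ holes, starting from the expression of the resistances in terms of theta functions on a real Riemann surface. It is shown that $N$ contacts determine the sheet resistance and the conformal type of almost every sample if $(N-2)(N-3)>6g+2$, and that they almost never determine the sheet resistance if $(N-2)(N-3)<6g+2$. In the case of equality the solution is generically locally unique. In particular, six contacts are necessary and generically sufficient for one hole, seven for two holes, and $\sqrt{6g}+O(1)$ for $g$ holes.
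\end{abstract}

\maketitle

\section{Introduction}

The van der Pauw equation \cite{vdP},
\begin{equation}
\exp(-\pi R_{12,34}/\rho)+\exp(-\pi R_{23,41}/\rho)=1, \label{vdP}
\end{equation}
is the basis of a standard method for measuring the sheet resistance $\rho$ of a homogeneous conducting film. Four point contacts $a_{1},\ldots,a_{4}$ are attached in this order to the edge, and $R_{ij,kl}$ is the voltage between $a_{l}$ and $a_{k}$ caused by a unit current from $a_{i}$ to $a_{j}$. Neither the shape of the film nor the positions of the contacts need to be known. The film must, however, be simply connected.

The extension of the method to films with holes has been considered by several authors. Szyma\'nski, Cie\'sli\'nski and \L api\'nski \cite{SCL} computed the resistances for one hole and conjectured that (\ref{vdP}) turns into an inequality. In \cite{SLC}, $\rho$ and the conformal modulus were obtained from extreme values of the resistances as the contacts are moved. Miyoshi, Crowdy and Nelson \cite{MCN1,MCN2} brought in the prime function of the Schottky double and Fay's trisecant identity, of which (\ref{vdP}) is the genus zero case, and proved the conjectures made for one hole. Films with two holes were studied in \cite{SWC}, again with movable contacts.

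The work closest to the present one is the six-point method of \cite{six}. There six fixed contacts at arbitrary positions are used on a film with one hole. The sheet resistance, the modulus and five angles are fitted numerically to nine measured resistances, in good agreement with experiment. We know of no proof in the literature that this fit is unique, nor of a corresponding method for more holes.

In this paper we determine how many fixed contacts are needed for a generic film with $g$ holes. With $N$ contacts on the outer edge there are $N(N-3)/2$ linearly independent resistances. The unknowns are $\rho$ and $3g+N-3$ conformal moduli. Thus the data outnumber the unknowns if and only if
\begin{equation}
(N-2)(N-3)>6g+2. \label{count}
\end{equation}
This count alone does not give uniqueness, since the resistances could satisfy hidden relations, or two different families of films could produce the same data. We prove that neither happens. Under condition (\ref{count}), almost every sample with $g$ holes is determined by its resistances, together with its sheet resistance, among all samples with at most $g$ holes. If the opposite strict inequality holds, the resistances of almost every sample are compatible with a whole interval of values of $\rho$. Equality can occur only for $g=3k(k-1)/2$. In that case we prove local uniqueness, and global uniqueness with one more contact.

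The resistances are logarithms of cross-ratios of theta functions on the double of the film, which is an M-curve. The position of the zeros of real differentials on its ovals shows that a single moving contact determines the sample. The counting argument used here is familiar from the theory of Harnack curves and amoebas \cite{Mik,Kri}, and the use of an additional generic measurement to remove false solutions is a standard device in parameter identification \cite{Son}. The main difficulty is that the holes of a false solution might move when a contact of the true sample moves. To exclude this we regard the resistances as periods of mixed Hodge structures, as in \cite{Hain}, and apply the Ax--Schanuel theorem for periods \cite{BT,BCFN}. Functional transcendence was used in a similar spirit in \cite{ACZ,Gao} to compute the rank of Betti maps.

Section 2 collects the facts we need on doubles of planar domains and on their periods. In section 3 we first move the contacts on a fixed sample, then study families of pairs of samples with proportional resistances, and deduce the main theorem. Section 4 spells out the result for small numbers of holes. Section 5 lists the questions that remain open.

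\section{Multiply connected samples and real Riemann surfaces}

This section fixes the notation and states the known results used later.

\subsection{Resistances and the prime form}

A \emph{sample} with $g$ holes is a planar domain $\Omega$ bounded by disjoint smooth Jordan curves $\Gamma_{0},\ldots,\Gamma_{g}$, together with $N\geq4$ distinct contacts $a_{1},\ldots,a_{N}$ in positive cyclic order on the outer curve $\Gamma_{0}$. Two samples are \emph{equivalent} if there is a conformal map between them sending $a_{j}$ to $a'_{j}$ for all $j$.

The double $X$ of $\Omega$ is a compact Riemann surface of genus $g$ with an anti-holomorphic involution whose ovals are $\Gamma_{0},\ldots,\Gamma_{g}$. We take a canonical homology basis with $\mathcal{A}_{k}=\Gamma_{k}$, $k=1,\ldots,g$. The holomorphic differentials $\omega=(\omega_{1},\ldots,\omega_{g})$ are normalized by $\int_{\mathcal{A}_{k}}\omega_{j}=2\pi\ii\,\delta_{kj}$, and $\B$ is their matrix of $\mathcal{B}$-periods. The prime form is
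\[
E(x,y)=\frac{\Theta[\delta]\left(\int_{y}^{x}\omega\right)}{h_{\delta}(x)\,h_{\delta}(y)},\qquad h_{\delta}^{2}=\sum_{k=1}^{g}\partial_{k}\Theta[\delta](0)\,\omega_{k},
\]
where $\delta$ is a non-singular odd characteristic \cite{Fay}; for $g=0$ it is $x-y$. It vanishes only for $x=y$, to first order. Up to sign it is unchanged when $x$ goes around $\mathcal{A}_{k}$, and it is multiplied by
\begin{equation}
\exp\Big(-\tfrac12\B_{kk}-\int_{y}^{x}\omega_{k}\Big) \label{quasi}
\end{equation}
when $x$ goes around $\mathcal{B}_{k}$. The differential $\eta_{ij}=\ud\ln\left(E(x,a_{i})/E(x,a_{j})\right)$ has residue $1$ at $a_{i}$, residue $-1$ at $a_{j}$, and vanishing $\mathcal{A}$-periods.

The potential $\phi$ of a unit current from $a_{i}$ to $a_{j}$ is harmonic in $\Omega$ and has vanishing normal derivative. Its singular parts are $-\frac{\rho}{\pi}\ln|z-a_{i}|$ and $\frac{\rho}{\pi}\ln|z-a_{j}|$. Extend $\phi$ evenly to $X$. Then $2\,\partial\phi$ is meromorphic and coincides with $\ud\phi$ along the ovals, so that $2\,\partial\phi=-\frac{\rho}{\pi}\eta_{ij}$. In particular $\eta_{ij}$ is real on the ovals. For a quadruple $q=(ij,kl)$ of distinct indices we get
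\begin{equation}
R_{q}=\frac{\rho}{\pi}\,F_{q},\qquad
F_{q}=\mathrm{Re}\int_{a_{l}}^{a_{k}}\eta_{ij}=\ln\left|\frac{E(a_{i},a_{k})\,E(a_{j},a_{l})}{E(a_{i},a_{l})\,E(a_{j},a_{k})}\right|, \label{F}
\end{equation}
all paths being taken close to $\Gamma_{0}$. The vector $F=(F_{q})$ depends only on the equivalence class of the sample.

Put $\varepsilon_{q}(\mu)=\delta_{\mu i}-\delta_{\mu j}$ and $\varepsilon'_{q}(\mu)=\delta_{\mu k}-\delta_{\mu l}$. For $\mu\neq\nu$ let $e_{\mu\nu}=e_{\nu\mu}$ be the vector with components
\begin{equation}
(e_{\mu\nu})_{q}=\varepsilon_{q}(\mu)\,\varepsilon'_{q}(\nu)+\varepsilon_{q}(\nu)\,\varepsilon'_{q}(\mu). \label{e}
\end{equation}
Then (\ref{F}) reads
\begin{equation}
F=\sum_{\mu<\nu}\ln|E(a_{\mu},a_{\nu})|\;e_{\mu\nu}. \label{Fsum}
\end{equation}
The linear relations between these vectors are given, for symmetric $(c_{\mu\nu})$, by
\begin{equation}
\sum_{\mu<\nu}c_{\mu\nu}\,e_{\mu\nu}=0\quad\Longleftrightarrow\quad c_{\mu\nu}=b_{\mu}+b_{\nu}\ \text{ for some } b\in\C^{N}. \label{gauge}
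\end{equation}
Indeed, the left-hand side says that $b_{i}=(c_{ij}+c_{ik}-c_{jk})/2$ does not depend on $j,k$. Hence the complex span $D$ of the $e_{\mu\nu}$ has dimension
\[
n=N(N-3)/2.
\]

\subsection{The space of samples}

By Koebe's theorem \cite{Gol}, every sample is equivalent to exactly one of the following form: $\Omega$ is the upper half-plane with $g$ disjoint closed discs $|z-w_{k}|\leq r_{k}$ removed, and $a_{1}=0$, $a_{2}=1$, $a_{3}=\infty$, $a_{4}<\ldots<a_{N}<0$. The parameters $(w_{k},r_{k},a_{j})$ fill an open set $\Pp=\Pp_{g,N}$ in $\R^{m}$, where
\[
m=3g+N-3,\qquad n-m=\tfrac12(N-2)(N-3)-3g.
\]
Two points of $\Pp$ are equivalent if and only if they differ by a renumbering of the holes. The words \emph{almost every} refer to Lebesgue measure on $\Pp$.

Let $g\geq1$. The double is uniformized by the Schottky group with generators $z\mapsto w_{k}+r_{k}^{2}/(z-\overline{w}_{k})$. Regard $w_{k},\overline{w}_{k},r_{k}^{2},a_{j}$ as independent complex variables. This gives a holomorphic map from a complex neighborhood of $\Pp$ to the moduli space $\mathcal{M}_{g,N}$ of $N$-pointed curves, which has dimension $m$. This map is locally biholomorphic over the pointed curves without automorphisms \cite{Hej}.

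We fix a smooth affine Zariski open set $S\subset\mathcal{M}_{g,N}$ consisting of such curves, small enough for the algebraic frames used below to exist. Every point in a dense open subset of $\Pp$ has a small complex neighborhood which is identified with an open subset of $S$. We call such a neighborhood a \emph{chart}. Since normalized Abelian integrals depend holomorphically on the moduli, $F$ is real analytic on $\Pp$ and extends to a holomorphic map from each chart to $D$.

A tangent vector is called \emph{vertical} if it is obtained by moving the points $a_{j}$ on a fixed curve $X$. If the isomorphism class of $X$ is constant along a smooth path, then the tangent vectors of the path are vertical, because the map from Teichm\"uller space to moduli space has discrete fibers.

\subsection{Periods and monodromy}

For $q=(ij,kl)$ the groups $H^{1}(X\setminus\{a_{i},a_{j}\},\{a_{k},a_{l}\})$ form an admissible graded-polarizable variation of mixed Hodge structures on $S$, see \cite{SZ,Hain}. Choose the following differentials, depending algebraically on the point of $S$:
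\begin{itemize}
\item a differential $\zeta$ of the third kind with the same poles and residues as $\eta_{ij}$;
\item a column $\varphi$ of $2g$ differentials of the second kind, regular at the contacts, which give a basis of $H^{1}(X,\C)$ and of which the first $g$, denoted by $\varphi^{0}$, are holomorphic.
\end{itemize}
As a basis of homology take a small loop around $a_{i}$, the cycles $\mathcal{A},\mathcal{B}$, and a path $\ell$ from $a_{l}$ to $a_{k}$ close to $\Gamma_{0}$. The period matrix is
\[
\Pi_{q}=\begin{pmatrix}
2\pi\ii&\int_{\mathcal{A},\mathcal{B}}\zeta&\int_{\ell}\zeta\\[2pt]
0&\int_{\mathcal{A},\mathcal{B}}\varphi&\int_{\ell}\varphi\\[2pt]
0&0&1
\end{pmatrix}.
\]
We denote by $\Pi$ the direct sum of the $\Pi_{q}$. On a chart, $F$ is a rational function of $\Pi$:
\begin{equation}
F_{q}=\int_{\ell}\zeta-\Big(\int_{\mathcal{A}}\zeta\Big)\Big(\int_{\mathcal{A}}\varphi^{0}\Big)^{-1}\int_{\ell}\varphi^{0}+\mathrm{const}. \label{rational}
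\end{equation}

Analytic continuation along a loop in $S$ multiplies each $\Pi_{q}$ on the right by a matrix
\begin{equation}
\begin{pmatrix}1&u_{q}&v_{q}\\0&M&u'_{q}\\0&0&1\end{pmatrix}, \label{mono}
\end{equation}
where $M\in\Sp(2g,\Z)$ does not depend on $q$. Let $G$ be the identity component of the Zariski closure of the monodromy group of $\Pi$. The group $\pi_{1}(S)$ maps onto the pure mapping class group. Therefore $M$ maps $G$ onto $\Sp(2g,\C)$, see \cite{FM}.

For the same reason $G$ contains the unipotent element $P_{\mu}(\alpha)$ obtained by pushing $a_{\mu}$ along a loop with homology class $\alpha$. Pushing an endpoint of $\ell$ adds $\pm\alpha$ to $\ell$. Pushing a pole of $\zeta$ adds to a cycle $\gamma$ the small loop multiplied by $\pm\langle\alpha,\gamma\rangle$, where $\langle\cdot,\cdot\rangle$ is the intersection form. With a suitable sign convention for this form, $P_{\mu}(\alpha)$ thus has the blocks
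\begin{equation}
M=\mathbb{I},\qquad u_{q}=\varepsilon_{q}(\mu)\,\langle\alpha,\cdot\rangle,\qquad u'_{q}=\varepsilon'_{q}(\mu)\,\alpha. \label{push}
\end{equation}
For $v\in D$ we write $T(v)$ for the element (\ref{mono}) with $M=\mathbb{I}$, $u_{q}=0$, $u'_{q}=0$ and corner entries $v_{q}$. By (\ref{rational}) it replaces $F$ by $F+2\pi\ii\,v$.

The next statement is the Ax--Schanuel theorem for periods of Bakker and Tsimerman \cite[Theorem 1.1]{BT}; see also \cite{BCFN}.

\begin{theorem}\label{AS}
Let $Z$ be a smooth irreducible quasi-projective complex variety carrying an admissible graded-polarizable variation of integral mixed Hodge structures. Let $\Pi_{Z}$ be a local branch of its period matrix in an algebraic frame, and let $G_{Z}$ be the identity component of the Zariski closure of the monodromy group.

\noindent{\rm (a)} The Zariski closure $\mathcal{T}$ of the graph of $\Pi_{Z}$ has dimension $\dim Z+\dim G_{Z}$, and it is invariant under right multiplication by $G_{Z}$.

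\noindent{\rm (b)} Let $U$ be a connected complex submanifold of the domain of $\Pi_{Z}$ which is Zariski dense in $Z$. Then the Zariski closure of the graph of $\Pi_{Z}|_{U}$ has dimension at least $\dim U+\dim G_{Z}$.
\end{theorem}

\noindent
Part (a) is the description of the period torsor in \cite{BT}. The theorem is stated there in the form that $U$ lies in a proper weakly special subvariety of $Z$ if the inequality in (b) fails. Such a subvariety is algebraic, so this cannot happen for Zariski dense $U$.

\section{Determination of the sheet resistance}

In this section we compute the generic rank of $F$ and of its projectivization, and then prove uniqueness. Objects attached to a second sample are marked by a prime.

\subsection{Moving the contacts on a fixed sample}

The first two propositions hold for all $g\geq0$. Put $\eta_{1}=\eta_{13}$ and $\eta_{2}=\eta_{23}$, and consider on $X$ the meromorphic functions
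\[
s=\frac{\eta_{2}}{\eta_{1}},\qquad\kappa=\frac{\eta_{1}}{\ud s}.
\]

\begin{proposition}\label{zeros}
No differential $\eta_{ij}$ has a zero on $\Gamma_{0}$. The functions $s$ and $\kappa$ generate the field of meromorphic functions on $X$.
\end{proposition}

\begin{proof}
Let $\eta$ be a non-zero real linear combination of $\eta_{1}$ and $\eta_{2}$. As a section of $K_{X}(a_{1}+a_{2}+a_{3})$ it has $2g+1$ zeros. On each of the $g$ inner ovals $\eta$ is real and has integral zero, so it changes sign at least twice. This accounts for $2g$ distinct zeros. The remaining zero is fixed by the involution. It is not on an inner oval, because there the number of zeros counted with multiplicity is even. Hence all zeros of $\eta$ are real and simple, and exactly one lies on $\Gamma_{0}$.

For $\eta=\eta_{1}$ this zero is $a_{2}$. Thus $\eta_{1}$, as a differential, does not vanish on $\Gamma_{0}$. The order of the contacts played no role, so the same is true for every $\eta_{ij}$.

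The sections $\eta_{1},\eta_{2}$ have no common zero, since some real combination would have a double zero there. Therefore $s$ has degree $2g+1$ and is unramified over $0$. The fiber $s^{-1}(0)$ consists of $a_{1}$ and $2g$ points on the inner ovals, and $a_{1}$ is the only pole of $\kappa$ in it. Let $X\to Y$ be the covering defined by the subfield $\C(s,\kappa)$. Its fiber through $a_{1}$ is unramified and consists of points with $s=0$ and $\kappa=\infty$. So it is a single point, and the covering has degree one.
\end{proof}

It follows that $F_{12,34}>0$. Hence the class $[F]$ of $F$ in the projective space of $D$ is defined on $\Pp$, and also on the charts if they are small enough. Two samples have the same resistances for some sheet resistances $\rho,\rho'$ if and only if $[F]=[F']$.

Let $I$ be the arc of $\Gamma_{0}$ from $a_{3}$ to $a_{1}$, which contains $a_{4},\ldots,a_{N}$. For $x\in I$ put
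\[
f_{1}(x)=\mathrm{Re}\int_{a_{2}}^{x}\eta_{1},\qquad f_{2}(x)=\mathrm{Re}\int_{a_{1}}^{x}\eta_{2}.
\]
The function $f_{1}$ is strictly monotone, and
\begin{equation}
f_{1}(a_{j})=F_{13,j2},\qquad f_{2}(a_{j})=F_{23,j1},\qquad j\geq4. \label{fk}
\end{equation}

\begin{proposition}\label{rigid}
Consider two samples, a constant $c>0$ and a smooth map $x\mapsto x'$ from a subarc of $I$ into $I'$ such that $f_{k}(x)=c\,f'_{k}(x')$ for $k=1,2$. Then $c=1$, and there is a conformal map from $\Omega$ onto $\Omega'$ sending $a_{j}$ to $a'_{j}$ for $j=1,2,3$.
\end{proposition}

\begin{proof}
The map pulls $c\,\eta'_{k}$ back to $\eta_{k}$. Since $\eta_{1}\neq0$ on $I$, it is a local diffeomorphism, and we have $s(x)=s'(x')$ and $\kappa(x)=c\,\kappa'(x')$. So the irreducible plane curves parametrized by $(s,\kappa)$ and $(s',c\,\kappa')$ share an arc, and hence coincide.

By Proposition \ref{zeros} both parametrizations are birational. We obtain an isomorphism $\sigma:X\to X'$ which extends $x\mapsto x'$ and satisfies $c\,\sigma^{*}\eta'_{k}=\eta_{k}$. Comparing residues gives $c=1$ and $\sigma(a_{j})=a'_{j}$ for $j=1,2,3$. As $\sigma$ maps a real arc to a real arc, it commutes with the involutions, so it maps $\Omega$ onto one of the two halves of $X'$. It preserves the cyclic order of three points of $\Gamma_{0}$, and therefore this half is $\Omega'$.
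\end{proof}

From now on $g\geq1$, and we put $h=\min(g,2)$.

\begin{proposition}\label{vertical}
Let $N\geq h+4$. On a dense open subset of $\Pp$, the differential of $[F]$ is injective on complex vertical vectors.
\end{proposition}

\begin{proof}
The property is open, so it is enough to prove it for a fixed domain $\Omega$ and a dense set of positions of the contacts. Let $\partial_{\mu}$ be the derivative with respect to $a_{\mu}$ in a local parameter. The space of vertical vectors has dimension $r=N$ if $g\geq2$. For $g=1$ it has dimension $r=N-1$, because of the translations of $X$. In both cases $r<n$. We must show that $F,\partial_{1}F,\ldots,\partial_{N}F$ have rank $r+1$.

A minor of these vectors which vanishes on an open set of real positions vanishes for all analytic continuations, as the $a_{\mu}$ range over distinct points of $X$. It therefore suffices to find one continuation with rank $r+1$.

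We first show that the $\partial_{\mu}F$ reach rank $r$. Move $a_{\nu}$ around $\mathcal{B}_{k}$. By (\ref{quasi}) and (\ref{Fsum}) this adds $\omega_{k}(a_{\mu})\,e_{\mu\nu}$ to $\partial_{\mu}F$ for $\mu\neq\nu$. It does not change $\partial_{\nu}F$, since $\sum_{\mu\neq\nu}e_{\mu\nu}=0$ by (\ref{gauge}). Hence, for any integers $y_{\nu k}$, one continuation of the family $(\partial_{\mu}F)$ is $(\partial_{\mu}F+V_{\mu})$, where
\[
V_{\mu}=\sum_{\nu\neq\mu}\ \sum_{k=1}^{h}y_{\nu k}\,\omega_{k}(a_{\mu})\,e_{\mu\nu}.
\]
The minors of size $r$ of this family are polynomials in $y$, whose homogeneous parts of degree $r$ are the minors of $(V_{\mu})$. So it is enough to show that $(V_{\mu})$ has rank at least $r$ for generic complex $y$ and generic $a_{\mu}$.

Assume that $\sum_{\mu}\xi_{\mu}V_{\mu}=0$, and let $b$ be given by (\ref{gauge}). Let $Q$ and $L$ be the $N\times(h+1)$ matrices with rows
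\[
Q_{\mu}=(1,y_{\mu1},\ldots,y_{\mu h}),\qquad L_{\mu}=\big(-b_{\mu},\,\xi_{\mu}\omega_{1}(a_{\mu}),\ldots,\xi_{\mu}\omega_{h}(a_{\mu})\big).
\]
Relation (\ref{gauge}) says that $LQ^{t}+QL^{t}$ is a diagonal matrix $\mathrm{diag}(d_{1},\ldots,d_{N})$. Consequently $\sum_{\mu}d_{\mu}\lambda_{\mu}\lambda'_{\mu}=0$ for all $\lambda,\lambda'\in\ker Q^{t}$. Up to a rescaling of the coordinates, $\ker Q^{t}$ is a generic subspace of $\C^{N}$ of dimension $j=N-h-1\geq3$. Since $N\leq j+3\leq j(j+1)/2$, any $N$ general points of $\C^{j}$ impose independent conditions on quadratic forms. This means that the vectors $(\lambda_{\mu}\lambda'_{\mu})_{\mu}$ span $\C^{N}$, so all $d_{\mu}$ vanish.

As $Q$ has rank $h+1$, the equation $LQ^{t}+QL^{t}=0$ implies $L=QA$ with a skew-symmetric matrix $A=(A_{kl})_{0\leq k,l\leq h}$. For $h=1$ we get $\xi_{\mu}\omega_{1}(a_{\mu})=A_{01}$, so $\xi$ lies in a fixed line. For $h=2$ put $t_{\mu}=\omega_{2}(a_{\mu})/\omega_{1}(a_{\mu})$. Eliminating $\xi_{\mu}$ gives
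\[
A_{02}-t_{\mu}A_{01}+(y_{\mu1}+t_{\mu}y_{\mu2})A_{12}=0,\qquad\mu=1,\ldots,N.
\]
The $t_{\mu}$ are not all equal and $y$ is generic, so $A=0$ and $\xi=0$. In both cases the $\partial_{\mu}F$ have generic rank $r$.

It remains to see that $F$ does not lie identically in their span. Let $a_{\mu}$ travel to a point near $a_{\nu}$, go once around $a_{\nu}$, and return by the same path. This adds $2\pi\ii\,e_{\mu\nu}$ to $F$ and changes none of the derivatives. If $F$ were always in the span, then so would be all $e_{\mu\nu}$, which contradicts $r<n$.
\end{proof}

\subsection{Families of samples with proportional resistances}

We need the following property of the monodromy group.

\begin{proposition}\label{normal}
Let $H$ be a Zariski closed normal subgroup of $G$ which is mapped onto $\Sp(2g,\C)$ by $M$. Then $H$ contains $T(v)$ for all $v\in D$.
\end{proposition}

\begin{proof}
Choose $\gamma\in H$ with $M=-\mathbb{I}$. Conjugation by $\gamma$ changes the signs of the blocks $u_{q}$ and $u'_{q}$ of any element with $M=\mathbb{I}$. Hence
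\[
P=P_{\mu}(\alpha)\,\gamma\,P_{\mu}(\alpha)^{-1}\gamma^{-1}
\]
is an element of $H$ with $M=\mathbb{I}$, whose blocks $u_{q},u'_{q}$ are twice those in (\ref{push}).

Consider two elements with $M=\mathbb{I}$ and with blocks $u_{q},u'_{q}$ and $\tilde u_{q},\tilde u'_{q}$. Their commutator differs from the identity only by its corner entries $u_{q}\tilde u'_{q}-\tilde u_{q}u'_{q}$. By (\ref{push}) and (\ref{e}), the commutator of $P$ and $P_{\nu}(\beta)$, $\nu\neq\mu$, is therefore $T(2\langle\alpha,\beta\rangle\,e_{\mu\nu})$. It belongs to $H$. Take $\langle\alpha,\beta\rangle=1$. Since $H$ is Zariski closed, it contains $T(t\,e_{\mu\nu})$ for all $t\in\C$, and the $e_{\mu\nu}$ span $D$.
\end{proof}

The next proposition says that the equation $[F(p)]=[F(p')]$ imposes the expected number of conditions, unless the curve of $p'$ is tied to the curve of $p$.

\begin{proposition}\label{dichotomy}
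Let $U$ be a connected complex submanifold of a product of two charts, such that both projections are submersions. Assume that one of the following holds for all $(p,p')\in U$:
\begin{itemize}
\item $[F(p)]=[F(p')]$, in which case put $d=n-1$;
\item $F(p)=F(p')$, in which case put $d=n$.
\end{itemize}
If $\dim U>2m-d$, then $U$ has a proper analytic subset outside of which the following is true: along any path on which the curve $X$ of $p$ is constant up to isomorphism, so is the curve $X'$ of $p'$.
\end{proposition}

\begin{proof}
Let $Z$ be the smooth part of the Zariski closure of $U$ in $S\times S$. It is irreducible. Removing a proper analytic subset from $U$, we may assume that $U\subset Z$. We apply Theorem \ref{AS} to the sum of the two variations pulled back to $Z$, whose period matrix is $\Pi\oplus\Pi'$. Both projections $Z\to S$ are dominant, so the images of $\pi_{1}(Z)$ have finite index in $\pi_{1}(S)$. Hence $G_{Z}\subset G\times G$ projects onto both factors.

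Denote by $M,M'$ the two homomorphisms from $G_{Z}$ onto $\Sp(2g,\C)$, and let $K=\ker M$. The group $M'(K)$ is normal in $\Sp(2g,\C)$. Thus it is either the whole group or contained in $\{\pm\mathbb{I}\}$.

Suppose that it is the whole group. The matrices (\ref{mono}) with $M=\mathbb{I}$ form a two-step nilpotent group. So the second derived subgroup of $K$ has the form $\{1\}\times H$, where $H$ is closed and normal in $G$. Since $\Sp(2g,\C)$ is perfect, $H$ is mapped onto it. By Proposition \ref{normal}, $G_{Z}$ contains $(1,T(v))$ for all $v\in D$.

Let $W\subset\mathcal{T}$ be the Zariski closure of the graph of $\Pi\oplus\Pi'$ over $U$. By (\ref{rational}), the vectors $F$ and $F'$ are rational functions on $W$, and they are proportional, respectively equal. If $d=n$, put $D_{1}=D$. If $d=n-1$, let $D_{1}$ be a hyperplane of $D$ which does not contain $F$ at some point of $U$. Let $W^{0}$ be a dense Zariski open subset of $W$ on which $F$ and $F'$ are regular and, if $d=n-1$, on which $F\notin D_{1}$. By Theorem \ref{AS}(a) we have a morphism
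\[
W^{0}\times D_{1}\to\mathcal{T},\qquad(w,v)\mapsto w\cdot(1,T(v)).
\]
It preserves $F$ and adds $2\pi\ii\,v$ to $F'$. If $(w,v)$ and $(\tilde w,\tilde v)$ have the same image, then $v-\tilde v$ is a multiple of $F$ when $d=n-1$, and zero when $d=n$. In both cases $v=\tilde v$, so the morphism is injective. With both parts of Theorem \ref{AS} we find
\[
\dim U+\dim G_{Z}+d\leq\dim W+d\leq\dim\mathcal{T}=\dim Z+\dim G_{Z}.
\]
This gives $\dim U\leq2m-d$, contrary to the assumption.

Therefore $M'(K)\subset\{\pm\mathbb{I}\}$. Consider the subvariety of $Z$ on which $X$ is isomorphic to a given curve, and let $Y$ be the smooth part of one of its irreducible components. The family $X$ is isotrivial over $Y$, so a subgroup of finite index in $\pi_{1}(Y)$ has its monodromy in $K$. The monodromy of $H^{1}(X',\Z)$ over $Y$ is then finite. On a finite cover of $Y$, the Riemann matrix of $X'$ is a holomorphic map from a quasi-projective variety to Siegel space, which is isomorphic to a bounded domain. Hence it is constant, and by Torelli's theorem $X'$ is constant on $Y$. So $X'$ takes only finitely many values on the whole subvariety, which proves the claim.
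\end{proof}

\subsection{Local and global uniqueness}

We first show that there are no hidden relations between the resistances.

\begin{proposition}\label{rank}
Let $N\geq h+4$. Almost everywhere on $\Pp$, the map $F$ has rank $\min(m,n)$ and the map $[F]$ has rank $\min(m,n-1)$.
\end{proposition}

\begin{proof}
Let $\Phi$ be one of the two maps, and let $d$ be the dimension of its target. Since $\Phi$ is real analytic, it is enough to find a point of rank $\min(m,d)$ in any given open subset of $\Pp$. In this subset choose a point with a chart on which $\Phi$ has constant rank $r\leq\min(m,d)$ and on which the conclusion of Proposition \ref{vertical} holds.

Near the diagonal, the equation $\Phi(p)=\Phi(p')$ defines a connected complex manifold $U$ of dimension $2m-r$ whose projections are submersions. If $r=d$, we are done. If $r<d$, then Proposition \ref{dichotomy} applies to $U$. Take $(p,p')$ outside the exceptional subset, keep $p$ fixed, and move $p'$ in the fiber of $\Phi$. Then $X'$ is constant, so the tangent space of the fiber is vertical. By Proposition \ref{vertical} it is zero, and $r=m$.
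\end{proof}

\noindent
We can now state the main result.

\begin{theorem}\label{main}
Let $g\geq1$ and $N\geq4$. For almost every sample $p\in\Pp_{g,N}$ and every sheet resistance $\rho>0$ the following holds.

\noindent{\rm (i)} Let $(N-2)(N-3)>6g+2$. If a sample with at most $g$ holes and with sheet resistance $\rho'$ has the same resistances $R_{ij,kl}$ as $(p,\rho)$, then $\rho'=\rho$ and the sample is equivalent to $p$.

\noindent{\rm (ii)} Let $(N-2)(N-3)=6g+2$. Then the same is true among the samples in a neighborhood of $p$ in $\Pp_{g,N}$.

\noindent{\rm (iii)} Let $(N-2)(N-3)<6g+2$. Then for every $\rho'$ close to $\rho$ there is a sample with $g$ holes and sheet resistance $\rho'$ which has the same resistances as $(p,\rho)$.
\end{theorem}

\begin{proof}
In case (iii) we have $n\leq m$. If $N\geq h+4$, then $F$ is a submersion almost everywhere by Proposition \ref{rank}. This applies in particular to $N=h+4$, for which $n\leq m$ holds for all $g\geq1$. The statement for smaller $N$ follows by forgetting contacts, which induces surjections on $\Pp$ and on $D$. At a point $p$ where $F$ is a submersion, $(\rho/\rho')F(p)$ lies in the image of $F$ for all $\rho'$ close to $\rho$. This proves (iii).

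In cases (i) and (ii) we have $n-1\geq m$ and $N\geq h+5$. By Proposition \ref{rank}, $[F]$ is an immersion on an open set $\Pp^{0}$ of full measure. This proves (ii).

Now let $n-1>m$. We claim that if $\psi$ is a real analytic diffeomorphism between open subsets of $\Pp$ with $[F]\circ\psi=[F]$, then $\psi(p)$ is equivalent to $p$ for all $p$. Equivalence is a closed relation, so it suffices to prove this for a dense set of $p$.

We may thus assume that $p$ and $\psi(p)$ have charts. The graph $U$ of the holomorphic extension of $\psi$ has dimension $m>2m-(n-1)$, so Proposition \ref{dichotomy} applies. We may also assume that $(p,\psi(p))$ is outside the exceptional subset of $U$, and that $\psi(p)$ with its last contact removed lies in the dense open subset of $\Pp_{g,N-1}$ given by Proposition \ref{vertical}. Here we use $N-1\geq h+4$.

Move the contact $a_{N}$ of $p$ along a short arc, keeping everything else fixed, and follow $p'=\psi(p)$. We have $F(p)=c\,F(p')$ with $c>0$. The curve $X$ is constant, and hence so is $X'$. Removing the last contact from $p'$, we obtain a path in $\Pp_{g,N-1}$ with vertical tangent vectors along which $[F]$ is constant. By Proposition \ref{vertical} this path is constant. Thus only $a'_{N}$ moves, and $c=F_{12,34}(p)/F_{12,34}(p')$ is constant as well. By (\ref{fk}),
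\[
f_{k}(a_{N})=c\,f'_{k}(a'_{N}),\qquad k=1,2,
\]
along the arc. Proposition \ref{rigid} gives $c=1$ and, in the normalization of section 2.2, $\Omega'=\Omega$. Then $f_{1}(a_{j})=f_{1}(a'_{j})$ for $j\geq4$ by (\ref{fk}). Since $f_{1}$ is strictly monotone, $a'_{j}=a_{j}$. The claim is proved.

To finish, cover $\Pp^{0}$ by countably many open sets $O_{\alpha}$ which $[F]$ embeds onto $m$-dimensional real analytic submanifolds $\Sigma_{\alpha}$. The images under $[F]$ of $\Pp\setminus\Pp^{0}$ and of the spaces $\Pp_{g',N}$ with $g'<g$ have zero $m$-dimensional Hausdorff measure. The set of points of $\Sigma_{\alpha}\cap\Sigma_{\beta}$ near which these two manifolds do not coincide also has measure zero, because it is locally contained in a proper analytic subset of $\Sigma_{\alpha}$. Remove from $\Pp^{0}$ the preimages of all these sets. The remainder still has full measure.

Let $p\in O_{\alpha}$ be in the remainder, and let $p'$ be a sample with at most $g$ holes such that $\rho'F(p')=\rho F(p)$. Then $p'$ lies in some $O_{\beta}$, and $\Sigma_{\alpha}$ coincides with $\Sigma_{\beta}$ near $[F(p)]$. The claim applies to $\psi=([F]|_{O_{\beta}})^{-1}\circ[F]$ near $p$. It shows that $p'$ is equivalent to $p$. Hence $F(p')=F(p)\neq0$ and $\rho'=\rho$.
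\end{proof}

\section{Examples}

Let $N(g)$ be the least number of contacts which determines the sheet resistance of almost every sample with $g\geq1$ holes, the number of holes being known. Theorem \ref{main} gives
\begin{equation}
N(g)=\left\lfloor\frac{5+\sqrt{24g+9}}{2}\right\rfloor+1, \label{Ng}
\end{equation}
unless the equation $(N-2)(N-3)=6g+2$ has an integer solution. This equation can be written as $(N-1)(N-4)=6g$. It is solvable exactly for $g=3k(k-1)/2$ with $k\geq2$, and then $N=3k+1$. For these $g$ the number $N(g)$ is either (\ref{Ng}) or one less. The first values are:

\begin{center}
\begin{tabular}{c|cccccccccc}
$g$&1&2&3&4&5&6&7&8&9&10\\
\hline
$N(g)$&6&7&7 or 8&8&9&9&10&10&10 or 11&11
\end{tabular}
\end{center}

\noindent
A film with $100$ holes needs $28$ contacts.

For $g=1$ the sample can be mapped to an annulus $r<|z|<1$ with contacts $e^{\ii\theta_{j}}$. In (\ref{F}) one may then replace $E(a_{i},a_{j})$ by
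\[
\sin\frac{\theta_{i}-\theta_{j}}{2}\,\prod_{k\geq1}\left(1-2r^{2k}\cos(\theta_{i}-\theta_{j})+r^{4k}\right),
\]
in agreement with \cite{SCL}. For $N=6$ there are nine independent resistances and seven unknowns, namely $\rho$, $r$ and five angles. This is the system solved numerically in \cite{six}. By Theorem \ref{main}(i), exact data of almost every sample admit only the true solution. By (iii), five contacts are not enough.

For $g=2$, six contacts give nine resistances for ten unknowns, and $\rho$ is not determined. Seven contacts give fourteen resistances for eleven unknowns, and the solution is unique for almost every sample.

The proof of (iii) also shows that the vector $(R_{q}/\rho)$ fills an open subset of the real part of $D$ whenever $(N-2)(N-3)\leq6g$. In this range there is thus no analogue of (\ref{vdP}): apart from the linear ones, no identity between the $R_{q}/\rho$ holds for all samples with $g$ holes.

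\section{Conclusion}

The van der Pauw method extends to generic films of any finite connectivity, with fixed contacts at unknown positions on the outer edge. The sheet resistance and the conformal type are determined as soon as the independent resistances outnumber the unknowns, which takes $\sqrt{6g}+O(1)$ contacts.

Several questions are not answered here. We do not know whether uniqueness is global in the case $(N-2)(N-3)=6g+2$, as it is for $g=0$ by (\ref{vdP}). The proof does not describe the exceptional null set, so it says nothing about a given special sample, such as a symmetric one. It also does not exclude competitors with more holes than the true sample. Finally, a practical use for large $g$ would need a stability estimate, which the transcendence argument does not provide.

\end{document}
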